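\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ab}{{\text{\rm ab}}}
\newcommand{\dyn}{{\text{\rm dyn}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Galois-stable cycles]{Galois-stable cycles of polynomials \\
       in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be a function field of characteristic $p \nmid d$ and let $c \in K$
  be nonconstant. We show that the number of preperiodic points of $z^d + c$
  in the maximal abelian extension of~$K$ is bounded in terms of $p$, $d$ and
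  the gonality of~$K$. In particular, Galois-stable cycles have bounded length,
  and every component of the dynatomic curve $X_0^{\dyn}(n)$ in
  characteristic~$p$ has gonality $\gg n^{1/15}$. Doyle and Poonen had treated
  $K$-rational points, and the curves $X_0^{\dyn}(n)$ in characteristic zero.
  Our result completes the answer to the function field version of a question
  of Flynn, Poonen and Schaefer.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this note is to bound the length of the Galois-stable cycles
of $z \mapsto z^d + c$ over function fields of positive characteristic. The
points of such a cycle generate a cyclic extension, and we will in fact bound
the number of all preperiodic points that generate abelian extensions.
Let $d \ge 2$, let $K$ be a function field in one variable of
characteristic $p \nmid d$ and gonality~$\gamma$, and let $c \in K$ be
nonconstant. We prove that $z^d + c$ has at most
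\[ C \gamma^{15} \text{ periodic points} \qquad\text{and}\qquad
   (2\gamma)^{C \gamma^2} \text{ preperiodic points}
\]
in the maximal abelian extension~$K^{\ab}$, where $C$ depends only on $p$
and~$d$. The constant field of~$K$ is arbitrary.

Flynn, Poonen and Schaefer~\cite[Question~1]{FPS} asked whether $z^2 + c$,
with $c \in \Q$ different from $0$ and~$-2$, can have Galois-stable cycles
of arbitrarily large length. Such cycles are parametrized by the quotient
$X_0^{\dyn}(n)$ of the curve $X_1^{\dyn}(n)$ that classifies points of
period~$n$. So their question is related to the uniform boundedness conjecture
of Morton and Silverman~\cite{MortonSilverman} as isogenies of elliptic curves
are to torsion points. Over function fields, it becomes a question about
the gonality of~$X_0^{\dyn}(n)$. Doyle and Poonen~\cite[Thm.~1.4]{DP} proved that
this gonality tends to infinity in characteristic zero. In characteristic~$p$,
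the same was shown in~\cite[\S~4]{DKOPRW} under the assumption that the curves
remain irreducible, which is not known. Doyle and Poonen got around this
difficulty for~$X_1^{\dyn}(n)$ and so obtained uniform boundedness of
$K$-rational preperiodic points~\cite[Thm.~1.7]{DP}; Doyle and Faber~\cite{DF}
extended this to further families. Their argument uses that there are only
finitely many preperiodic points of bounded degree over~$\F_p(c)$. It does not
apply to~$X_0^{\dyn}(n)$, and it leaves open even whether there are infinitely
many Galois-stable cycles over~$\F_p(c)$ itself.

For quadratic polynomials in characteristic~$2$, there really are infinitely
many; they come from the Carlitz module. Combined with~\cite{DP}, our result
shows that this is the only exception: \emph{the Galois-stable cycles of
non-isotrivial quadratic polynomials over function fields of given
characteristic and gonality have bounded length if and only if the
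characteristic is not~$2$.}

Abelian points of a \emph{fixed} map have also been studied. Over number fields,
Dvornicich and Zannier~\cite{DZ} proved that a non-exceptional polynomial has
only finitely many cyclotomic preperiodic points, and Ferraguti and
Pagano~\cite{FP} have recently obtained finiteness over~$K^{\ab}$ for
non-exceptional rational maps. Abelian backward orbits are the subject
of~\cite{JSX} and, over global function fields, of~\cite{FIP}.

The proof goes as follows. We work with any one-parameter family of
polynomials~$f$ of degree prime to~$p$ that satisfies a local condition taken
from~\cite{DF}; see Section~\ref{Ssetting}. Suppose that many preperiodic
points lie in an abelian extension of a global field of small degree.
If $\tau$ is the Frobenius automorphism at a place of norm~$Q$, then the
pairs $(x, \tau x)$ reduce to the curve $Y = X^Q$ at every place above it.
A determinant argument puts these pairs on a curve of small degree. Since the
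set of pairs is stable under $f \times f$, many of them must then lie on
periodic curves. On the other hand, we show in Section~\ref{Scurves} that the
reduction of a periodic curve never contains the curve $Y = X^Q$; this is where
$p \nmid d$ is needed. The resulting bound, in terms of the degree of the field,
is derived in Section~\ref{Spoints}. In Section~\ref{Sdegree} we bound this
degree in terms of the gonality and deduce the main results,
Theorems \ref{Tmain} and~\ref{Tuni}.

The last step is Ogg's method~\cite{Ogg} of counting rational cusps, in the
form used in~\cite{DP}. The use of Frobenius congruences in abelian extensions
goes back to Amoroso and Dvornicich~\cite{AD}. For recent dynamical work on
abelian extensions of number fields, where small points are likewise confronted
with the graph of Frobenius, see~\cite{Zhang} and also~\cite{FP,JSX}.
Our determinant is of the kind used by Heath-Brown~\cite{HB}.


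\section{The Setting} \label{Ssetting}

Let $F$ be a global function field of characteristic~$p$ with constant
field~$\F_q$, and let $f \in F[z]$ have degree $d \ge 2$. We write $f^n$ for
the $n$th iterate of~$f$, and we do not count~$\infty$ among the preperiodic
points. For a place $v$ of~$F$, let $\C_v$ be the completion of an algebraic
closure of~$F_v$. Disks in~$\C_v$ are closed and have radius in~$|\C_v^\times|$.
We say that $f$ has a \emph{horseshoe} at~$v$ if there is a disk
$U \subset \C_v$ such that $f^{-1}(U)$ is a union of $d$ disjoint disks
contained in~$U$.

The main example is $f = P(z) + c$ over $F = \F_q(c)$, where $P \in \F_q[z]$
has degree~$d$ prime to~$p$, and $v$ is the pole of~$c$. Let $u$ be the leading
coefficient of~$P$ and choose $s$ with $u s^d = -c$. The polynomial
$f(s\xi)/(u s^d)$ reduces to the separable polynomial $\xi^d - 1$, so we can take
$U = \{z : |z| \le |s|\}$. Many other examples can be found in~\cite{DF}.
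The following is essentially \cite[Lemma~3.2]{DF}.

\begin{Lemma} \label{Llocal}
  Assume that $f$ has a horseshoe at~$v$.
  \begin{enumerate}
    \item There are constants $\rho_1 \ge \rho_0 > 1$ such that
          $\rho_0 \le |f'(x)| \le \rho_1$ for all preperiodic $x \in \C_v$.
    \item All preperiodic points lie in one finite extension of~$F_v$.
    \item All preperiodic points are separable over~$F$, and there are
          infinitely many periodic points.
  \end{enumerate}
\end{Lemma}

\begin{proof}
Let $U$ have radius~$R$ and center~$b$, which we take to be algebraic
over~$F_v$. The polynomial~$f$ maps each of the $d$ disks~$U_i$ making
up~$f^{-1}(U)$ bijectively onto~$U$. If $R_i < R$ is the radius of~$U_i$, then
$f$ multiplies distances in~$U_i$ by~$R/R_i$, and $|f'| = R/R_i$ on~$U_i$.
Write $f(z) - b = u \prod_i (z - a_i)$ with $a_i \in U_i$. Then
$1 < |f'(a_1)| \le |u| R^{d-1}$. For $x \notin U$, we get
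$|f(x) - b| = |u| \, |x - b|^d > |x - b|$, so $x$ is not preperiodic. Hence
the orbit of a preperiodic point stays in $\bigcup_i U_i$. This gives~(1).

Put $E = F_v(b, a_1, \dots, a_d)$ and let $\psi_i : U \to U_i$ be the inverse
of~$f$. If $y \in U \cap E$, then $\psi_i(y)$ is a simple root of $f(z) - y$,
and it is the only root in the Galois-stable disk~$U_i$. So $\psi_i(y) \in E$.
A preperiodic point~$x$ with $f^k(x) \in U_{i_k}$ for all~$k$ is the limit of the
points $\psi_{i_0} \circ \dots \circ \psi_{i_n}(b) \in E$, which proves~(2).

By~(1), all roots of $f^n(z) - z$ are simple, and a preperiodic point~$x$ is a
simple root of $f(z) - f(x)$. This implies~(3).
\end{proof}

After a finite extension of~$F$, we can conjugate $f$ by a scaling to make it
monic. The preperiodic points generate a finite separable extension of~$F_v$,
which by Krasner's lemma is a completion of a finite extension of~$F$. We
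pass to this extension and also adjoin the roots of unity contained in
the completion. We are then in the following situation, \emph{which we assume
until the end of Section~\ref{Spoints}.}
\begin{itemize}
  \item The polynomial $f$ is monic, $p \nmid d$, and $f$ has a horseshoe at~$v$.
  \item The place $v$ has degree~$1$, and all preperiodic points lie in~$F_v$.
\end{itemize}
Let $M$ be the field generated over~$F$ by all preperiodic points. It is
Galois over~$F$, and $v$ splits completely in each of its finite subextensions.
In particular, all of these have constant field~$\F_q$. Constants implied
by~`$\ll$' will depend only on $F$ and~$f$.

Let $S$ be the set of places of~$F$ at which some coefficient of~$f$ has a pole.
We say that $\alpha \in \bar{F}$ has \emph{size at most~$s$} if, for every
place~$u$ of~$F$ and every extension~$w$ of~$\ord_u$ to~$\bar{F}$, we have
$w(\alpha) \ge 0$ when $u \notin S$ and $w(\alpha) \ge -s$ when $u \in S$.
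Such bounds add up under multiplication and are preserved under addition.
If $L/F$ is finite and $\alpha \in L^\times$ has size at most~$s$,
then the product formula gives
\begin{equation} \label{Eprod}
  \sum_{\fQ \nmid S} \deg \fQ \cdot \ord_{\fQ} \alpha \ll s \, [L:F] \,,
\end{equation}
where $\fQ$ runs through the places of~$L$ not above~$S$. All terms in this
sum are nonnegative.

If $w(x)$ is smaller than the valuations of all coefficients of~$f$, then
$w(f(x)) = d\,w(x) < w(x)$. So preperiodic points have size $\ll 1$.
As in \cite{Baker,Benedetto}, we replace the powers of~$z$ by polynomials
adapted to~$f$. For $i = \sum_k i_k d^k$ with digits $0 \le i_k < d$, put
\[ g_i(z) = \prod_k \bigl(f^k(z)\bigr)^{i_k} \in F[z] \,. \]
This is monic of degree~$i$. For a preperiodic point~$x$, the value $g_i(x)$
is a product of $\sum_k i_k$ preperiodic points. Hence, for $n \ge 2$,
\begin{equation} \label{Esize}
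  g_i(x) \text{ has size } \ll \log n
  \qquad\text{when $x$ is preperiodic and $0 \le i < n$.}
\end{equation}


\section{Periodic Curves} \label{Scurves}

Let $\phi = f \times f$ act on the affine plane over~$\bar{F}$, with
coordinates $X$ and~$Y$. An irreducible curve~$Z$ is \emph{periodic}
if $\phi^r(Z) = Z$ for some $r \ge 1$. In characteristic zero, periodic curves
were classified by Medvedev and Scanlon~\cite{MedvedevScanlon}, see
also~\cite{Pakovich}, starting from a parametrization by polynomials.
We need only this first step, but we have to exclude inseparable and wildly
ramified parametrizations.

\begin{Lemma} \label{Lparam}
  Let $Z$ be a periodic curve that is not a horizontal or vertical line. Then
  $Z$ has a birational parametrization $t \mapsto (\pi_1(t), \pi_2(t))$
  by polynomials whose degrees are prime to~$p$. Moreover, there are $r \ge 1$
  and a polynomial~$g$ with $f^r \circ \pi_i = \pi_i \circ g$ for $i = 1, 2$.
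\end{Lemma}

\begin{proof}
Let $\phi^r(Z) = Z$ and put $h = f^r$ and $\delta = d^r$. Let $\tilde{Z}$ be the
smooth projective model of~$Z$. The coordinates give nonconstant morphisms
$\pi_1, \pi_2 : \tilde{Z} \to \BP^1$, and $\phi^r$ induces an endomorphism~$g$
of~$\tilde{Z}$ with $h \circ \pi_i = \pi_i \circ g$. So $g$ has degree~$\delta$
and is therefore separable. The nonempty finite set
$\Sigma = \pi_1^{-1}(\infty) \cup \pi_2^{-1}(\infty)$ satisfies
$g^{-1}(\Sigma) = \Sigma$, so $g$ is totally ramified above each of its points.
The Riemann--Hurwitz formula then gives
$\#\Sigma \le 2 - 2 \operatorname{genus}(\tilde{Z})$. Thus
$\tilde{Z} = \BP^1$ and $\#\Sigma \le 2$.

We now compare multipliers, using an embedding of $\bar{F}$ in~$\C_v$.
If $\psi$ is a rational function and $t \in \BP^1$ is a fixed point of~$\psi^n$
with multiplier~$\lambda$, put
$\chi_\psi(t) = \frac{1}{n} \log |\lambda| \in [-\infty, \infty)$; this does not
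depend on the choice of~$n$. Let $\chi(\psi)$ be the infimum of the real
numbers that are exceeded by $\chi_\psi(t)$ for only finitely many periodic
points~$t$. By Lemma~\ref{Llocal}, we have $0 < \chi(h) < \infty$.

Let $p^{k_i}$ be the inseparable degree of~$\pi_i$. At all but finitely many
points~$t$, the ramification index of~$\pi_i$ is~$p^{k_i}$. If such a
point is fixed by~$g^n$ with multiplier~$\lambda$, then the lowest order terms
in $h^n \circ \pi_i = \pi_i \circ g^n$ show that $h^n$ has multiplier
$\lambda^{p^{k_i}}$ at~$\pi_i(t)$. Furthermore, $\pi_i$ maps the periodic points
of~$g$ \emph{onto} those of~$h$, with finite fibers: if $h^n(x) = x$, then $g^n$
maps the nonempty finite set $\pi_i^{-1}(x)$ to itself. It follows that
\[ p^{k_1} \chi(g) = \chi(h) = p^{k_2} \chi(g) \,. \]
Hence $0 < \chi(g) < \infty$ and $k_1 = k_2$. Since $\pi_1$ and~$\pi_2$
generate~$\bar{F}(t)$, they do not both lie in~$\bar{F}(t^p)$. So both are
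separable.

If $\#\Sigma = 2$, we can take $\Sigma = \{0, \infty\}$, and then
$g(t) = \alpha t^{\pm\delta}$. All multipliers of~$g$ outside~$\Sigma$ are then
in~$\F_p$, which contradicts $\chi(g) > 0$. So we can take
$\Sigma = \{\infty\}$, and $g$, $\pi_1$, $\pi_2$ are polynomials.
Finally, we compare degrees in the identity
$(h' \circ \pi_i) \, \pi_i' = (\pi_i' \circ g) \, g'$. Since $\pi_i' \neq 0$
and $p \nmid \delta$, we obtain
\[ (\delta - 1) \deg \pi_i + \deg \pi_i' = \delta \deg \pi_i' + \delta - 1 \,. \]
So $\deg \pi_i' = \deg \pi_i - 1$, which means that $p \nmid \deg \pi_i$.
\end{proof}

Let $Q > 1$ be a power of~$p$. We write $\deg_Q$ for the weighted degree
in which $X$ has weight~$1$ and $Y$ has weight~$Q$. The next lemma says that
the graph of Frobenius does not occur in the reduction of a periodic curve.

\begin{Lemma} \label{Lred}
  Let $w$ be a valuation of~$\bar{F}$ above a place of~$F$ outside~$S$.
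  Every periodic curve is defined by an irreducible polynomial~$G$ with
  $w$-integral coefficients whose reduction satisfies
  $\bar{G}(X, X^Q) \neq 0$.
\end{Lemma}

\begin{proof}
Since $f$ is monic with integral coefficients, an element of~$\bar{F}$ is
$w$-integral if and only if its orbit is $w$-adically bounded. In particular,
periodic points are integral, and the claim is clear for horizontal and vertical
lines.

Otherwise, we use Lemma~\ref{Lparam} and put $a = \deg \pi_1$, $b = \deg \pi_2$.
Let $G(\pi_1, Y)$ be the minimal polynomial of~$\pi_2$ over~$\bar{F}(\pi_1)$.
Then $G \in \bar{F}[X,Y]$ is monic of degree~$a$ in~$Y$. There is only one place
of~$\bar{F}(t)$ above $X = \infty$, so all conjugates of~$\pi_2$ have a pole of
order~$b/a$ there. Therefore every monomial $X^i Y^j$ in~$G$ satisfies
$ai + bj \le ab$. By symmetry, the coefficient~$\kappa$ of~$X^b$ is nonzero, and
$G/\kappa$ is monic in~$X$.

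Every point of the curve has the form $(x,y) = (\pi_1(t), \pi_2(t))$. Each of
$x$ and~$y$ has bounded orbit under~$f$ exactly when $t$ has bounded orbit
under~$g$. So $x$ is integral if and only if $y$ is. Thus for every integral~$x$,
the monic polynomial $G(x,Y)$ has integral roots and hence integral coefficients.
As the residue field of~$w$ is infinite, $G$ has integral coefficients. The same
holds for~$G/\kappa$, so $\kappa$ is a unit.

Since $p \nmid b$, we have $b \neq Qa$. The maximum of $i + Qj$ on the triangle
$i, j \ge 0$, $ai + bj \le ab$ is therefore attained at a single point, which
is $(b,0)$ or~$(0,a)$. The corresponding coefficient of~$G$ is a unit, and its
reduction is the leading coefficient of~$\bar{G}(X, X^Q)$.
\end{proof}


\section{Abelian Points} \label{Spoints}

Let $B \subset M$ be a finite extension of~$F$ and let $\Pi$ be a finite set of
preperiodic points with $f(\Pi) \subset \Pi$. We call $(B, \Pi)$ an
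\emph{abelian pair} if $\Gal(M/B)$ preserves~$\Pi$ and acts on it through
an abelian group. We fix such a pair and an integer $e \ge [B:F]$, and we write
\[ N = \#\Pi \qquad\text{and}\qquad \Lambda = \log N \,. \]
Our goal is to bound $N$ in terms of~$e$, so we can assume that $N \ge 3$.

We will need a place of~$B$ of small norm, and for this we have to control
the genus.

\begin{Lemma} \label{Lgenus}
  There is a field $B_0$ with $F \subset B_0 \subset B$ and of
  genus $\ll e^2 \Lambda$ such that $(B_0, \Pi)$ is an abelian pair.
\end{Lemma}

\begin{proof}
Let $H$ be the abelian group of permutations of~$\Pi$ induced by~$\Gal(M/B)$.
We let $B_0$ be generated over~$F$ by the sums
\begin{equation} \label{Etrace}
  \sum_{x \in O} g_i(x) \, g_j(\eta x) \,,
\end{equation}
where $O$ is an orbit of~$H$, $\eta \in H$, and $0 \le i, j < 2N$. These sums lie
in~$B$, because $H$ is abelian. By~\eqref{Esize}, they have size $\ll \Lambda$.

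Let $\sigma \in \Gal(M/B_0)$ and consider the graph
$A = \{(x, \eta x) : x \in O\}$. Every polynomial in $M[X,Y]$ of degree less
than~$2N$ in each variable is a linear combination of the $g_i(X) g_j(Y)$, so it
has the same sum over~$A$ as over~$\sigma(A)$. The set $A \cup \sigma(A)$ has at
most $2N$ points, so there is such a polynomial that takes the value~$1$ at any
given one of them and vanishes at the others. We conclude that $\sigma(A) = A$.
Thus $\sigma$ preserves each orbit~$O$ and commutes with the action of~$H$ on it.
A transitive abelian permutation group is its own centralizer. Hence
$\Gal(M/B_0)$ acts on each~$O$, and so on~$\Pi$, through an abelian group.

Let $e_0 = [B_0 : F] \le e$. The $F$-span of the monomials of degree at most~$k$
in the elements~\eqref{Etrace} grows strictly with~$k$ until it is all of~$B_0$.
So $B_0/F$ has a basis of monomials of degree less than~$e_0$. These have size at
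most~$s$, for an integer $s \ll e \Lambda$. Let $\beta \in F^\times$ be the
discriminant of this basis, and let $\mathfrak{d}$ be the discriminant divisor of
the separable extension~$B_0/F$. For $u \notin S$, the basis is integral at~$u$,
so $\ord_u \mathfrak{d} \le \ord_u \beta$. For $u \in S$, it becomes integral
upon multiplication by the $s$th power of a uniformizer, so
$\ord_u \mathfrak{d} \le \ord_u \beta + 2 e_0 s$. Summing over all places, we
find that $\deg \mathfrak{d} \ll e^2 \Lambda$. The Riemann--Hurwitz formula now
gives the bound on the genus.
\end{proof}

We replace $B$ by~$B_0$ for the rest of this section. Let
\[ D = \prod_{x, y \in \Pi,\ x \neq y} (x - y) \in B^\times \,. \]

\begin{Lemma} \label{Lplace}
  There is a place $\fP$ of~$B$, not above~$S$, of norm $Q \ll e^4 \Lambda^2$
  and such that $\ord_{\fP} D \le N/4$. It is unramified in~$B(x)$ for at least
  $N/2$ of the points $x \in \Pi$.
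\end{Lemma}

\begin{proof}
By Vandermonde's formula, $\pm D$ is the square of the determinant of the
matrix $\bigl(g_i(x)\bigr)_{0 \le i < N,\, x \in \Pi}$. So $D$ has size
$\ll N \Lambda$. Call a place of~$B$ \emph{bad} if it lies above~$S$ or if $D$
has order greater than~$N/4$ there. By~\eqref{Eprod}, the sum~$m$ of the degrees
of the bad places satisfies $m \ll e \Lambda$. Let $g_B$ be the genus of~$B$, and
let $r \ge 1$ be minimal with $q^{r/2} > 2 g_B + m$. By the Weil bound, the
curve corresponding to~$B$ has more than $q^r - 2 g_B q^{r/2} > m$ points
over~$\F_{q^r}$. At most $m$ of them belong to bad places. Any other point gives
a place~$\fP$ of norm $Q \le q^r \ll e^4 \Lambda^2$.

Let $w$ be an extension of~$\ord_{\fP}$ to~$\bar{F}$. Suppose that $\fP$ ramifies
in the abelian extension $B(x)/B$, with inertia group~$I$. The points
$\iota x$ for $\iota \in I$ are distinct elements of~$\Pi$, and
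$w(x - \iota x) \ge 1/\#I$. Since all points of~$\Pi$ are $w$-integral,
\[ \sum_{y \in \Pi,\ y \neq x} w(x - y) \ge \frac{\#I - 1}{\#I} \ge \frac{1}{2} \,. \]
As $w(D) \le N/4$, there are at most $N/2$ such points~$x$.
\end{proof}

We keep the notation $\fP$, $Q$ and~$w$. Let $\Pi' \subset \Pi$ be the set of
points~$x$ such that $\fP$ is unramified in~$B(x)$. Then $f(\Pi') \subset \Pi'$,
and $L = B(\Pi')$ is an abelian extension of~$B$ that is unramified at~$\fP$.
Let $\tau \in \Gal(L/B)$ be the Frobenius automorphism at~$\fP$. Because
$L/B$ is abelian, we have
\begin{equation} \label{Efrob}
  \tau x \equiv x^Q \bmod \fQ
  \qquad\text{for all $x \in \Pi'$ and \emph{all} places $\fQ \mid \fP$ of~$L$.}
\end{equation}
We consider the graph
\[ \Gamma = \{(x, \tau x) : x \in \Pi'\} \,. \]
It has at least $N/2$ points, and $\phi(\Gamma) \subset \Gamma$, since $\tau$
commutes with~$f$.

\begin{Lemma} \label{Ldet}
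  There are an integer $T \ll e \log(eQ)$ and a nonzero polynomial
  $G \in L[X,Y]$ with $\deg_Q G < QT$ that vanishes on~$\Gamma$.
\end{Lemma}

\begin{proof}
Let $T \ge 2$. The space of polynomials with $\deg_Q < QT$ has dimension
$n = QT(T+1)/2$. It has the three bases
\[ X^i Y^j \,, \qquad g_i(X) \, g_j(Y) \,, \qquad X^i (Y - X^Q)^j \,, \]
each indexed by the pairs $i, j \ge 0$ with $i + Qj < QT$. The second and the
third are obtained from the first by unipotent triangular matrices.

Suppose that no nonzero polynomial in this space vanishes on~$\Gamma$. Then there
are $n$ points of~$\Gamma$ such that the matrix of values of the basis
at these points has determinant $\Delta \neq 0$. This determinant is the same for
all three bases. The second basis and~\eqref{Esize} show that $\Delta$ has size
$\ll n \log(QT)$. The third basis and~\eqref{Efrob} show that
\[ \ord_{\fQ} \Delta \ge \sum_{j=0}^{T-1} j \, Q (T - j) = \frac{n (T-1)}{3} \]
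for all $\fQ \mid \fP$. Since $\fP$ is unramified in~$L$, the degrees of these
places add up to $[L:B] \deg \fP \ge [L:F]/e$. So \eqref{Eprod} implies that
\[ T - 1 \ll e \log(QT) \,. \]
This fails for $T = \lceil C_1 e \log(eQ) \rceil$ if $C_1$ is sufficiently large
in terms of $F$ and~$f$.
\end{proof}

We can now count the points of~$\Gamma$.

\begin{Theorem} \label{Tdegree}
  Let $(B, \Pi)$ be an abelian pair with $[B:F] \le e$. Then
  $\log \#\Pi \ll e \log(2e)$. If $\Pi$ consists of periodic points, then
  $\#\Pi \ll e^{15/2}$.
\end{Theorem}

\begin{proof}
We use the objects constructed above, for which
\begin{equation} \label{EQT}
  Q \ll e^4 \Lambda^2 \qquad\text{and}\qquad T \ll e \log(2 e \Lambda) \,.
\end{equation}
Let $Z$ be the curve $G = 0$ over~$\bar{F}$. Fewer than~$QT$ of its irreducible
components are vertical lines, and each of these contains at most one point
of~$\Gamma$. There are fewer than~$T$ other components. The image under~$\phi$
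of a non-vertical component is a non-vertical irreducible curve. We call the
component \emph{terminal} if this image is not contained in~$Z$.

Let $\Gamma_1$ be the set of points of~$\Gamma$ on terminal components.
The polynomial $G \circ \phi$ vanishes on~$\Gamma$, but not identically on any
terminal component. B\'ezout's theorem on $\BP^1 \times \BP^1$, for curves of
bidegrees at most $(QT, T)$ and $(dQT, dT)$, gives
\[ \#\Gamma_1 \le 2 d Q T^2 \,. \]

Let $\Gamma_2$ be the set of points of~$\Gamma$ on periodic components, and let
$G_2$ be the product of the equations of these components, normalized as in
Lemma~\ref{Lred}. Since $G_2$ divides~$G$, the nonzero polynomial
$\bar{G}_2(X, X^Q)$ has degree less than~$QT$. By~\eqref{Efrob}, it vanishes
at the reduction of~$x$ whenever $(x, \tau x) \in \Gamma_2$. So these~$x$ fall
into fewer than $QT$ residue classes, containing $m_1, m_2, \dots$ of them, say.
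Two congruent points of~$\Pi'$ satisfy $w(x - y) \ge 1$, because $\fP$ is
unramified in~$L$. Hence $\sum_k m_k (m_k - 1) \le w(D) \le N/4$.
By the Cauchy--Schwarz inequality, $(\#\Gamma_2)^2 \le QT (\#\Gamma_2 + N/4)$,
and therefore
\[ \#\Gamma_2 \le QT + \sqrt{QTN} \,. \]

If $Z_0$ is any non-vertical component, then for some $0 \le j < T$ the curve
$\phi^j(Z_0)$ is a terminal or a periodic component of~$Z$. So every point
of~$\Gamma$ on~$Z_0$ is mapped into $\Gamma_1 \cup \Gamma_2$ by some $\phi^j$
with $j < T$. A point of~$\Gamma$ is determined by its first coordinate. Thus
$\phi$ is at most $d$-to-one on~$\Gamma$, and it is injective on~$\Gamma$ when
$\Pi$ consists of periodic points. We put $\Theta = T$ in the latter case and
$\Theta = d^T$ otherwise. Then
\[ \frac{N}{2} \le \#\Gamma
     \le QT + \Theta \bigl(2dQT^2 + QT + \sqrt{QTN}\bigr) \,,
\]
which implies that $N \ll \Theta Q T^2 + \Theta^2 Q T$.

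Taking logarithms and using~\eqref{EQT}, we get $\Lambda \ll e \log(2e\Lambda)$,
and hence $\Lambda \ll e \log(2e)$. In the periodic case, we get
\[ N \ll Q T^3 \ll e^7 \Lambda^2 \log^3(2 e \Lambda) \ll e^7 (eN)^{1/17} \,, \]
and hence $N \ll e^{15/2}$.
\end{proof}


\section{Bounding the Degree} \label{Sdegree}

By a \emph{function field} over a field~$k$ we mean a finite extension~$K$
of~$k(t)$. Its \emph{gonality} is the minimum of $[K : k(t)]$ over all $t \in K$
transcendental over~$k$. The gonality $\gamma(X)$ of an integral curve~$X$
over~$k$ is that of its function field. We use the following facts from
\cite[Prop.~A.1 and Thm.~2.5(iii)]{Poonen}, in which curves are smooth,
projective and geometrically integral.
\begin{itemize}
  \item If $X' \to X$ is a nonconstant morphism, then $\gamma(X) \le \gamma(X')$.
  \item The gonality does not change when an algebraically closed ground field
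        is extended.
  \item If $k$ is perfect and $X(k) \neq \emptyset$, then
        $\gamma(X) \le \gamma(X_{\bar{k}})^2$.
\end{itemize}

We think of $f \in F[z]$ as a one-parameter family of polynomials. A
nonconstant member of this family over~$K$ is given by an embedding of $F$
in~$K$ whose image is not algebraic over~$k$. The normalizations made in
Section~\ref{Ssetting} are no longer assumed.

\begin{Theorem} \label{Tmain}
  Let $F$ be a global function field of characteristic~$p$, and let
  $f \in F[z]$ have degree $d \ge 2$ prime to~$p$ and a horseshoe at some place.
  There is a constant $C = C(F, f)$ with the following property. If $K$ is a
  function field of gonality~$\gamma$ over any field~$k$, and $F$ is embedded
  in~$K$ with image not algebraic over~$k$, then $f$ has at most $C \gamma^{15}$
  periodic points and at most $(2\gamma)^{C\gamma^2}$ preperiodic points
  in~$K^{\ab}$.
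\end{Theorem}

\begin{proof}
Let $F'/F$ be a finite extension over which $f$ can be normalized as in
Section~\ref{Ssetting}. We replace $k$ by~$\bar{k}$ and $K$ by a compositum
$K F' \bar{k}$ in~$\bar{K}$. This can only enlarge~$K^{\ab}$, and it multiplies
the gonality by at most~$[F':F]$. So we can assume that $k$ is algebraically
closed and that $f$ is normalized.

Let $\Pi$ be a finite set of preperiodic points in~$K^{\ab}$. We enlarge it
to a finite set that is stable under $f$ and under~$\Gal(K^{\ab}/K)$; if it
consisted of periodic points, then it still does. Let $M_0 \subset M$ be the
Galois closure of $F(\Pi)$ over~$F$, and put $B = K \cap M_0$ and $e = [B:F]$.
Restriction is an isomorphism from $\Gal(K M_0/K)$ to $\Gal(M_0/B)$, so
$(B, \Pi)$ is an abelian pair.

Let $X$ be the curve over~$\F_q$ with function field~$B$. Since $B$ is not
algebraic over~$k$, the subfield $kB$ of~$K$ is the function field of~$X_k$.
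The place~$v$ has degree~$1$ and splits completely in~$B$, so $X$ has at least
$e$ points over~$\F_q$. By the facts quoted above, there is a nonconstant morphism
$X \to \BP^1$ over~$\F_q$ of degree at most~$\gamma^2$. Therefore
\[ e \le \#X(\F_q) \le (q+1) \gamma^2 \,. \]
Both claims now follow from Theorem~\ref{Tdegree}.
\end{proof}

We specialize to $f = z^d + c$ and $F = \F_p(c)$, with $p \nmid d$. By
Lemma~\ref{Llocal}, the periodic points are separable over any field~$K$
containing~$F$. If a cycle is stable under the absolute Galois group of~$K$,
then this group acts on it by rotations, since the action commutes with~$f$.
So the cycle is contained in~$K^{\ab}$.

Let $k$ be algebraically closed of characteristic~$p$. Recall that
$X_1^{\dyn}(n)$ is the smooth projective model of the possibly reducible curve
\[ \prod_{m \mid n} \bigl(f^m(z) - z\bigr)^{\mu(n/m)} = 0 \]
in the $(z,c)$-plane over~$k$, and that $X_0^{\dyn}(n)$ is its quotient by the
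automorphism $(z,c) \mapsto (f(z),c)$. Since $f^n(z) - z$ is separable
over~$k(c)$, the roots of the polynomial above are the points of exact
period~$n$. The function field of an irreducible component of~$X_0^{\dyn}(n)$ is
thus the fixed field of the stabilizer of an $n$-cycle in the absolute Galois
group of~$k(c)$. Over this field, the cycle is Galois-stable. So
Theorem~\ref{Tmain} gives the result announced in the introduction.

\begin{Theorem} \label{Tuni}
  Let $d \ge 2$ and let $p \nmid d$ be a prime. There is a constant $C = C(p,d)$
  such that the following statements hold.
  \begin{enumerate}
    \item Let $K$ be a function field of characteristic~$p$ and
          gonality~$\gamma$, and let $c \in K$ be nonconstant. Then $z^d + c$ has
          at most $C\gamma^{15}$ periodic points and at most
          $(2\gamma)^{C\gamma^2}$ preperiodic points in~$K^{\ab}$. In particular,
          the lengths of its Galois-stable cycles add up to at
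          most~$C\gamma^{15}$.
    \item Over an algebraically closed field of characteristic~$p$, every
          irreducible component of $X_0^{\dyn}(n)$ has gonality at
          least~$(n/C)^{1/15}$.
  \end{enumerate}
\end{Theorem}

The condition $p \nmid d$ in Theorem~\ref{Tmain} cannot be dropped. Consider
$f = z^p + cz$ over $F = \F_p(c)$. If $s^{p-1} = -c$, then
$f(s\xi) = s^p (\xi^p - \xi)$, so $f$ has a horseshoe at the pole of~$c$.
Letting $c$ act through~$f$ turns $\bar{F}$ into the Carlitz module
over~$\F_p[c]$. For $0 \neq a \in \F_p[c]$, its $a$-torsion is isomorphic to
$\F_p[c]/(a)$ and generates an abelian extension of~$F$, see~\cite{Hayes}. Take
for~$a$ the minimal polynomial of a generator of~$\F_{p^m}^\times$. Then the
nonzero $a$-torsion points form a single Galois-stable cycle of length $p^m - 1$.
For $p = 2$, this is the quadratic example mentioned in the introduction.
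In every other characteristic, a non-isotrivial quadratic polynomial over~$K$ is
conjugate over~$K$ to $z^2 + c$ with $c$ nonconstant, so that Theorem~\ref{Tuni}
or \cite[Thm.~1.4]{DP} applies.


\section{What Remains?}

The exponent~$15$ is surely far from the truth. Computations reported
in~\cite[\S~2]{DP} suggest that the dynatomic curves stay irreducible in all
characteristics not dividing~$d$. If so, then counting cusps shows that the
gonality of~$X_0^{\dyn}(n)$ grows exponentially, and Galois-stable cycles have
length $O(\log 2\gamma)$. We have not proved irreducibility, and our constants
depend on~$p$, through both the choice of~$\fP$ and the count of cusps.

The horseshoe was used only through Lemma~\ref{Llocal}. The multiplier bound
in part~(1) controls the periodic curves, and part~(2) supplies the rational
cusps. It would be interesting to prove Theorem~\ref{Tmain} for all
non-isotrivial polynomials of degree prime to~$p$. This would require another way
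of passing from the gonality of~$B$ to its degree over~$F$.

\medskip

Our argument does not answer the original question over~$\Q$. There, the
sizes in~\eqref{Esize} grow with the height of~$c$, and so does the degree of the
auxiliary curve in Lemma~\ref{Ldet}. Over a function field, we were able to
replace $K$ by the subfield~$B$, in which $c$ has bounded height. We do not know
of a substitute for this step over a number field.


\end{document}
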